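\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title[The boundary of a set of finite fractional perimeter]{A direct proof of the boundary estimate for sets of finite fractional perimeter in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E36, 28A78, 49Q20}
\keywords{Fractional perimeter, measure-theoretic boundary, nonlocal minimal surfaces, doubling measure}

\begin{abstract}
Kline proved, by means of hyperbolic fillings, that in a compact doubling metric measure space the measure-theoretic boundary of a set of finite $s$-perimeter is null for the codimension $s$ Hausdorff measure. We prove this in under a page from the definitions and the $5$-covering lemma, without assuming compactness or completeness. In an independent section we also derive his density and porosity theorems for nonlocal minimal surfaces from one linear estimate, with no Sobolev--Poincar\'e inequality and no connectedness assumption.
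\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d,\mu)$ be a doubling metric measure space and let $0<s<1$. The \emph{$s$-perimeter} of a measurable set $E\subset X$ in an open set $\Omega\subset X$ is
\[
P_s(E,\Omega):=\int_\Omega\int_\Omega\frac{|\chi_E(x)-\chi_E(y)|}{d(x,y)^s\mu(B(x,d(x,y)))}\,d\mu(y)\,d\mu(x).
\]
For $\Omega=X$ this is the Besov energy $\|\chi_E\|_{B^s_{1,1}(X)}$. We are interested in what its finiteness says about the size of the measure-theoretic boundary $\partial^*E$.

For the classical perimeter, the answer is given by Federer's criterion \cite[4.5.11]{F}: a set in $\R^n$ has finite perimeter exactly when $\Ha^{n-1}(\partial^*E)<\infty$. Ambrosio \cite{A} and Lahti \cite{L} extended the two implications to complete doubling spaces with a $(1,1)$-Poincar\'e inequality. In the fractional case, Kline \cite[Theorem~1.2]{K} showed that if $X$ is compact and $\chi_E\in B^s_{1,1}(X)$, then $\partial^*E$ is null for the codimension $s$ Hausdorff measure $\Ha^{-s}$. Our main purpose is to give a short proof of this theorem, in the following form.

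\begin{thm}\label{thm:main}
Let $(X,d,\mu)$ be a doubling metric measure space, let $\Omega\subset X$ be open, and let $0<s<1$. If $E\subset X$ is measurable and $P_s(E,\Omega)<\infty$, then
\[
\Ha^{-s}(\Omega\cap\partial^*E)=0.
\]
\end{thm}

\noindent Kline's theorem is the case where $\Omega=X$ is compact. His proof realizes $X$ as the boundary of a uniformized hyperbolic filling and extends $\chi_E$ to a Newton--Sobolev function there, using \cite{BBS}. It then combines the Poincar\'e inequality of the filling, Lebesgue points of the extension, a Loewner-type estimate, and a comparison of Hausdorff measures on the two spaces. Lahti, Li, and Nguyen \cite{LLN} reach complete spaces by applying his theorem on compact subsets.

Our proof stays in $X$. Each point of $\partial^*E$ is the center of arbitrarily small balls $B$ in which both $E$ and its complement have a definite share of the measure. The square $B\times B$ then carries energy at least a constant times $\mu(B)/r^s$, where $r$ is the radius. Disjoint small balls give disjoint squares close to the diagonal, and the total energy close to the diagonal tends to zero.

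The closest earlier arguments are those of Hashash and Poliakovsky. They showed that the mean oscillation of a $W^{s,1}$ function on $B(x,r)$ tends to zero for $\Ha^{n-s}$-a.e.\ $x$, in $\R^n$ \cite{HP1} and in Ahlfors $n$-regular spaces \cite{HP2}. Together with Step~1 of our proof, this gives the conclusion of Theorem~\ref{thm:main} in those settings. Their route passes through density lemmas for Hausdorff measures, which are fractional counterparts of the classical argument in \cite[Section~2.4.3]{EG}. Our covering step is of the same standard type, and our estimate on a single ball is the elementary fractional Poincar\'e inequality \cite[Lemma~2.2]{DLV} for a characteristic function; see also the boxing inequalities in \cite{PS,KLLZ}. We claim no novelty for these two ingredients. The point is that, applied on $X\times X$, they prove the theorem for every doubling measure, with no extension, density lemma, differentiation theorem, or regularity of measures.

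A pointwise bound on the kernel also simplifies the regularity theory for minimizers of the functional $\J^s_\Omega$ of Caffarelli, Roquejoffre, and Savin \cite{CRS}, whose definition is recalled in Section~\ref{sec:kernel}.

\begin{thm}\label{thm:min}
Let $(X,d,\mu)$ be a doubling metric measure space, let $\Omega\subset X$ be open, and let $0<s<1$. There are $\gamma_0,c_0>0$, depending only on $s$ and the doubling constant, with the following property. Every minimizer $E$ of $\J^s_\Omega$ can be changed on a null set so that, whenever $x_0\in\partial E$ and $B:=B(x_0,R)\subset\Omega$,
\begin{enumerate}
\item[(i)] $\mu(B\cap E)\ge\gamma_0\mu(B)$ and $\mu(B\setminus E)\ge\gamma_0\mu(B)$;
\item[(ii)] each of $B\cap E$ and $B\setminus E$ contains a ball of radius $c_0R$.
\end{enumerate}
\end{thm}

\noindent In $\R^n$ this is \cite[Theorem~4.1 and Corollary~4.3]{CRS}. Kline \cite[Theorems~1.5 and~1.7]{K} proved (i) in connected spaces, using a fractional Sobolev--Poincar\'e inequality and De Giorgi iteration, and (ii) in spaces satisfying the LLC-1 connectedness condition. We keep the comparison and averaging argument of those papers. In place of the Sobolev inequality we use a local form of the pointwise kernel bound of Savin and Valdinoci \cite{SV}; see also \cite[Lemma~6.1]{DPV}.

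The paper is arranged as follows. Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:boundary} contains the whole proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:min} is proved in Section~\ref{sec:min}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Doubling measures}
Balls are open and come with a specified center and radius, and $5B(x,r):=B(x,5r)$. The measure $\mu$ is Borel regular and \emph{doubling}: for some $C_\mu\ge1$,
\[
0<\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))<\infty\qquad\text{for all }x\in X,\ r>0.
\]
In particular, $X$ is separable. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $s$ and $C_\mu$.

We use the \emph{$5$-covering lemma} \cite[Theorem~1.2]{H}: every family of balls with bounded radii has a pairwise disjoint subfamily $\{B_i\}$ such that the balls $5B_i$ cover the union of the family. By separability, the subfamily is countable.

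In Section~\ref{sec:min} only, we also use the Lebesgue density theorem \cite[Theorem~1.8]{H}: almost every point $z$ of a measurable set $E$ is a \emph{density point}, meaning that $\mu(B(z,r)\cap E)/\mu(B(z,r))\to1$ as $r\to0^+$.

\subsection{Measure-theoretic boundary and Hausdorff measure}

\begin{defn}
The \emph{measure-theoretic boundary} $\partial^*E$ consists of the points $z\in X$ at which both upper densities
\begin{equation}\label{eq:densities}
\limsup_{r\to0^+}\frac{\mu(B(z,r)\cap E)}{\mu(B(z,r))},\qquad
\limsup_{r\to0^+}\frac{\mu(B(z,r)\setminus E)}{\mu(B(z,r))}
\end{equation}
are positive. For $A\subset X$ and $\delta>0$, put
\[
\Ha^{-s}_\delta(A):=\inf\Big\{\sum_i\frac{\mu(B(x_i,r_i))}{r_i^s}:A\subset\bigcup_iB(x_i,r_i),\ r_i\le\delta\Big\},
\]
the infimum being over countable covers. The \emph{codimension $s$ Hausdorff measure} is the outer measure $\Ha^{-s}:=\lim_{\delta\to0^+}\Ha^{-s}_\delta$.
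\end{defn}

\subsection{The kernel and the functional $\J^s_\Omega$}\label{sec:kernel}
We denote the kernel of the $s$-perimeter by
\[
k(x,y):=\frac{1}{d(x,y)^s\mu(B(x,d(x,y)))}\quad(x\ne y),\qquad k(x,x):=0.
\]
It is a Borel function, since $(x,t)\mapsto\mu(B(x,t))$ is lower semicontinuous.

The rest of this subsection is needed only in Section~\ref{sec:min}. As in \cite{K}, for disjoint measurable sets $A,A'$ we put
\[
L_s(A,A'):=\int_A\int_{A'}\frac{2\,d\mu(y)\,d\mu(x)}{d(x,y)^s\big[\mu(B(x,d(x,y)))+\mu(B(y,d(x,y)))\big]}.
\]
The integrand is symmetric, and by doubling it lies between $k(x,y)/C_\mu$ and $2k(x,y)$.

\begin{defn}
For measurable $E\subset X$, let
\[
\J^s_\Omega(E):=L_s(E\cap\Omega,X\setminus E)+L_s(E\setminus\Omega,\Omega\setminus E).
\]
We call $E$ a \emph{minimizer} if $\J^s_\Omega(E)<\infty$ and $\J^s_\Omega(E)\le\J^s_\Omega(E')$ for every measurable $E'$ with $E'\setminus\Omega=E\setminus\Omega$.
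\end{defn}

Since $\J^s_\Omega(X\setminus E)=\J^s_\Omega(E)$, minimality passes to complements.

\section{The size of the measure-theoretic boundary}\label{sec:boundary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0<\eps\le1/2$, let $S_\eps$ be the set of points of $\Omega$ at which both quantities in \eqref{eq:densities} exceed $\eps$. Since $\Omega\cap\partial^*E=\bigcup_{m\ge2}S_{1/m}$, it suffices to show that $\Ha^{-s}(S_\eps)=0$. Fix $\eps$, and let $\delta>0$.

\smallskip
\emph{Step 1: choice of a ball.} Let $z\in S_\eps$, and consider the interval of radii $t\in(0,\delta)$ with $B(z,t)\subset\Omega$. Every such $t$ satisfies at least one of
\[
\text{(a) }\ \mu(B(z,t)\cap E)\ge\eps\mu(B(z,t)),\qquad
\text{(b) }\ \mu(B(z,t)\setminus E)\ge\eps\mu(B(z,t)),
\]
and each of (a), (b) holds for some such $t$. Move from a radius satisfying (a) to one satisfying (b) in finitely many steps of ratio between $1/2$ and $2$, and stop the first time (b) holds. This gives two radii, possibly equal and within a factor $2$ of each other, one satisfying (a) and the other (b). If $r$ is the larger one, then $B=B_z:=B(z,r)\subset\Omega$ satisfies
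\begin{equation}\label{eq:balanced}
\mu(B\cap E)\,\mu(B\setminus E)\ge\eps^2\mu(B)\,\mu(B(z,r/2))\ge C_\mu^{-1}\eps^2\mu(B)^2.
\end{equation}

\smallskip
\emph{Step 2: the energy in this ball.} For distinct $x,y\in B$ we have $d(x,y)<2r$ and $B(x,d(x,y))\subset B(z,4r)$, so $k(x,y)\ge(2C_\mu^2r^s\mu(B))^{-1}$. By \eqref{eq:balanced},
\begin{equation}\label{eq:ball}
P_s(E,B)\ge\frac{2\mu(B\cap E)\,\mu(B\setminus E)}{2C_\mu^2\,r^s\mu(B)}\ge\frac{\eps^2}{C_\mu^3}\,\frac{\mu(B)}{r^s}.
\end{equation}

\smallskip
\emph{Step 3: summation.} By the $5$-covering lemma, the family $\{B_z\}_{z\in S_\eps}$ contains pairwise disjoint balls $B_i$, of radii $r_i<\delta$, with $S_\eps\subset\bigcup_i5B_i$. The squares $B_i\times B_i$ are disjoint subsets of
\[
D_\delta:=\{(x,y)\in\Omega\times\Omega:d(x,y)<2\delta\}.
\]
Hence, by doubling and \eqref{eq:ball},
\begin{align*}
\Ha^{-s}_{5\delta}(S_\eps)\le C_\mu^3\sum_i\frac{\mu(B_i)}{r_i^s}
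&\le\frac{C_\mu^6}{\eps^2}\sum_iP_s(E,B_i)\\
&\le\frac{C_\mu^6}{\eps^2}\iint_{D_\delta}|\chi_E(x)-\chi_E(y)|\,k(x,y)\,d\mu(y)\,d\mu(x).
\end{align*}
The integrand is integrable on $\Omega\times\Omega$ and vanishes on the diagonal. By dominated convergence, the last integral tends to $0$ as $\delta\to0^+$. Thus $\Ha^{-s}(S_\eps)=0$.
\end{proof}

\section{Density and porosity of minimizers}\label{sec:min}

In this section $E$ is a minimizer of $\J^s_\Omega$, and
\[
\theta(z,R):=\frac{\mu(B(z,R)\cap E)}{\mu(B(z,R))}.
\]
Both parts of Theorem~\ref{thm:min} come from the following lemma.

\begin{lem}\label{lem:decay}
Let $B(z,R)\subset\Omega$, $0<\eta\le1/2$, and $\gamma>0$. Suppose that
\[
\mu(B(x,\eta R)\setminus E)\ge\gamma\,\mu(B(x,\eta R))\qquad\text{for all }x\in B(z,R/2).
\]
Then $\theta(z,R/2)\le C_1\gamma^{-1}\eta^s\,\theta(z,R)$, where $C_1$ depends only on $s$ and $C_\mu$.
\end{lem}

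\begin{proof}
Write $A_r:=E\cap B(z,r)$. For $x\in A_{R/2}$ and $y\in B(x,\eta R)\setminus E$, we have $k(x,y)\ge(\eta R)^{-s}/\mu(B(x,\eta R))$. The hypothesis therefore gives
\begin{equation}\label{eq:lower}
\gamma(\eta R)^{-s}\mu(A_{R/2})\lesssim L_s(A_{R/2},X\setminus E).
\end{equation}

Let $R/2<r<R$. Replacing $E$ by $E\setminus A_r$ removes the finite amount $L_s(A_r,X\setminus E)$ from $\J^s_\Omega$ and adds $L_s(A_r,E\setminus A_r)$. By minimality,
\[
L_s(A_{R/2},X\setminus E)\le L_s(A_r,X\setminus E)\le L_s(A_r,E\setminus A_r)\le L_s(A_r,X\setminus B(z,r)).
\]
Summing over dyadic annuli shows that, for all $x\in X$ and $\rho>0$,
\[
\int_{X\setminus B(x,\rho)}k(x,y)\,d\mu(y)\le\sum_{m=0}^\infty C_\mu(2^m\rho)^{-s}\lesssim\rho^{-s}.
\]
Taking $\rho=r-d(x,z)$ for $x\in A_r$, we obtain
\[
L_s(A_{R/2},X\setminus E)\lesssim\int_{A_r}(r-d(x,z))^{-s}\,d\mu(x).
\]
We average over $r\in(R/2,R)$ and use Tonelli's theorem and $s<1$ to get
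\[
L_s(A_{R/2},X\setminus E)\lesssim\frac1R\int_{A_R}\int_{d(x,z)}^R(r-d(x,z))^{-s}\,dr\,d\mu(x)\lesssim R^{-s}\mu(A_R).
\]
With \eqref{eq:lower}, this gives $\mu(A_{R/2})\lesssim\gamma^{-1}\eta^s\mu(A_R)$, and the lemma follows by doubling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
For measurable $A$, let $\spt A$ be the closed set of points $x$ such that $\mu(A\cap B(x,r))>0$ for all $r>0$. Separability gives $\mu(A\setminus\spt A)=0$, and $\spt E\cup\spt(X\setminus E)=X$ because balls have positive measure. So we change $E$ only on a null set if we replace it by $(E\cap\spt E)\cup(X\setminus\spt(X\setminus E))$. After this change,
\[
E\subset\spt E\qquad\text{and}\qquad X\setminus E\subset\spt(X\setminus E),
\]
and $\partial E$ lies in both supports. As $X\setminus E$ is also a minimizer, it is enough to prove the assertions about $B\cap E$.

\smallskip
\emph{Proof of \textup{(i)}.} Fix $\eta\in(0,1/2]$ with $2C_1\eta^s\le1$. By doubling, there is $\gamma_1\in(0,1/2)$, depending only on $\eta$ and $C_\mu$, such that
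\[
\gamma_1\mu(B(z,R))\le\tfrac12\mu(B(x,\eta R))\qquad\text{whenever }x\in B(z,R/2).
\]
Suppose that $B(z,R)\subset\Omega$ and $\theta(z,R)\le\gamma_1$. Then $E$ occupies at most half of each of these balls $B(x,\eta R)$, since they lie in $B(z,R)$. Lemma~\ref{lem:decay} with $\gamma=1/2$ yields $\theta(z,R/2)\le\theta(z,R)\le\gamma_1$. By induction, $\theta(z,2^{-j}R)\le\gamma_1$ for all $j\ge0$, so $z$ is not a density point of $E$.

Now let $x_0\in\spt E$ and $B(x_0,R)\subset\Omega$. The ball $B(x_0,R/2)$ contains a density point $z$ of $E$, and $B(z,R/2)\subset B(x_0,R)\subset B(z,2R)$. By the previous paragraph $\theta(z,R/2)>\gamma_1$, and so
\begin{equation}\label{eq:density}
\theta(x_0,R)\ge C_\mu^{-2}\theta(z,R/2)\ge C_\mu^{-2}\gamma_1=:\gamma_0.
\end{equation}
This proves (i), and indeed proves \eqref{eq:density} for every $x_0\in\spt E$.

\smallskip
\emph{Proof of \textup{(ii)}.} Now fix $\eta\in(0,1/2]$ with $C_1C_\mu^2\eta^s<\gamma_0^2$. Suppose that for every $x\in B(x_0,R/2)$ the ball $B(x,\eta R/2)$ contains a point $w\notin E$. Then $w\in\spt(X\setminus E)$, and
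\[
B(w,\eta R/2)\subset B(x,\eta R)\subset B(w,2\eta R)\cap B(x_0,R).
\]
Applying \eqref{eq:density} to the minimizer $X\setminus E$ at $w$, we find
\[
\mu(B(x,\eta R)\setminus E)\ge\gamma_0\,\mu(B(w,\eta R/2))\ge\gamma_0C_\mu^{-2}\mu(B(x,\eta R)).
\]
Lemma~\ref{lem:decay} then gives $\theta(x_0,R/2)\le C_1C_\mu^2\gamma_0^{-1}\eta^s<\gamma_0$, contrary to \eqref{eq:density}. Hence $B(x,\eta R/2)\subset B(x_0,R)\cap E$ for some $x\in B(x_0,R/2)$, and we may take $c_0:=\eta/2$.
\end{proof}

The two theorems together give the final corollary of \cite{K}, without its assumptions that $X$ is compact and LLC-1 and that $\chi_E\in B^s_{1,1}(X)$.

\begin{cor}
If $E$ is a minimizer of $\J^s_\Omega$, modified as in Theorem~\ref{thm:min}, then $\Ha^{-s}(\Omega\cap\partial E)=0$.
\end{cor}

\begin{proof}
We have $P_s(E,\Omega)\le2C_\mu\J^s_\Omega(E)<\infty$, and $\Omega\cap\partial E\subset\partial^*E$ by Theorem~\ref{thm:min}(i). Now apply Theorem~\ref{thm:main}.
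\end{proof}

\end{document}
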